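\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathsf B}
\newcommand{\bh}{\mathsf b}
\newcommand{\cW}{\mathcal W}
\newcommand{\veps}{\varepsilon}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Cone}{\operatorname{Cone}}

\title[Small counterexamples to generalized degeneration]{Small counterexamples to generalized Hodge-to-de Rham degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

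\begin{document}

\begin{abstract}
Efimov disproved Kontsevich's degeneration conjecture for proper DG algebras by means of a $10$-dimensional minimal $A_\infty$-algebra in which $\mu_3$ has non-zero supertrace in the middle argument. We show that in characteristic zero the least dimension of such an algebra is exactly $7$, and we determine all possible dimensions of its non-positive and positive parts. Using longer Hochschild cycles, we show that the conjecture itself fails already in dimension $5$.

We also prove that a class $a\in H^0(A)$ with $a^m=0$ always comes from a morphism $\mk[x]/x^{3m}\to A$, and that the exponent $3m$ is optimal for every $m\geq2$.

The lower bounds come from an argument of Borsuk--Ulam type modulo large primes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mk$ be a field of characteristic zero. The Hodge-to-de Rham spectral sequence of a smooth and proper variety over $\mk$ degenerates, and by \cite{DI} this can be seen by reduction modulo a large prime. Kaledin carried both the statement and the method over to the noncommutative setting (see also \cite{M}).

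\begin{theo}\cite[Theorem 5.4]{Ka}
If $A$ is a smooth and proper DG algebra, then all differentials in the spectral sequence from $HH_\bullet(A)((u))$ to $HP_\bullet(A)$ vanish.
\end{theo}

For a DG algebra $B$ which is only proper, the differentials need not vanish. Kontsevich suggested that they are still invisible to Shklyarov's pairing $HH_\bullet(B)\otimes HH_\bullet(B^{op})\to\mk$ \cite{S}.

\begin{conj}\label{conj}\cite[Conjecture 1.2]{E}
For a proper DG algebra $B$, the image of the boundary map $HC_{\bullet-1}(B^{op})\to HH_\bullet(B^{op})$ is orthogonal to $HH_\bullet(B)$.
\end{conj}

We may replace $B$ by its minimal model, which is a finite-dimensional $A_\infty$-algebra. For homogeneous $a,b\in B$ with $|a|+|b|=1$, the conjecture then predicts the vanishing of
$$\tau(a,b)=\str_B\bigl(v\mapsto(-1)^{(|b|+1)|v|}\mu_3(a,v,b)\bigr).$$
Efimov \cite[Theorem 6.4]{E} found an algebra of dimension $10$ with $\tau\ne0$. We are not aware of a smaller counterexample in the literature. In the other direction, the conjecture holds whenever $B$ has a categorical resolution, that is, when $\operatorname{Perf}(B)$ embeds into a smooth and proper DG category \cite[Proposition 6.1]{E}. This covers finite-dimensional DG algebras \cite{O} and connective proper DG algebras \cite{RS}.

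Our first result halves the dimension of the counterexample.

\begin{theo}\label{th:five}
There is a $5$-dimensional minimal $A_\infty$-algebra, with a basis in degrees $-10,-2,0,3,12$, for which Conjecture \ref{conj} fails. In particular, it has no categorical resolution.
\end{theo}

The failure is detected here by Hochschild cycles of lengths $3$ and $4$. For the supertrace $\tau$ itself we obtain the complete answer.

\begin{theo}\label{th:seven}
Let $m,n$ be positive integers. A minimal $A_\infty$-algebra $B$ with $\dim B^{\leq0}=m$, $\dim B^{>0}=n-1$ and $\tau\neq0$ exists if and only if
$$\frac1m+\frac1n\leq\frac12.$$
In particular, the least dimension of a minimal $A_\infty$-algebra with $\tau\ne0$ is $7$.
\end{theo}

Efimov's example rests on a factorization theorem \cite[Theorem 6.3]{E}: a nilpotent class $a\in H^0(A)$ comes from a morphism $\mk[x]/x^n\to A$ for some $n$, and $n=6$ works if $a^2=0$. Theorem \ref{th:five} requires an effective version for higher orders of nilpotence. We prove the optimal one.

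\begin{theo}\label{th:3m}
1) Let $A$ be a DG algebra, and $a\in H^\bullet(A)$ a class of even degree with $a^m=0$. Then there is a morphism $\mk[x]/x^{3m}\to A$ in the homotopy category of DG algebras which sends $x$ to $a$.

2) For every $m\geq2$ there are $A$ and $a\in H^0(A)$ with $a^m=0$ for which $3m$ cannot be replaced by a smaller number.
\end{theo}

The lower bound in Theorem \ref{th:seven} is deduced from a positive result. We define what it means for an element of $B$ to have \emph{slope} at least $g$; for example, $x\in\mk[x]/x^n$ has slope at least $2/n$. Theorem \ref{th:slope} says that $\tau(a,b)=0$ as soon as the slopes of $a$ and $b$ add up to more than $1$. The threshold $1$ is sharp.

The constructions develop those of \cite[Section 6]{E}, from which we take the gluing along a one-dimensional bimodule and the use of weights in obstruction theory. The filtration argument for Theorem \ref{th:3m} 1) is similar in spirit to Burklund's work on Moore spectra \cite{Bu}. The lower bounds follow Kaledin in reducing modulo $p$, and then use a homological form of the Borsuk--Ulam theorem for $\Z/p$ (compare \cite{Do}). The spaces in the background are the representation spheres of Hesselholt and Madsen \cite{HM} and the independence complexes of powers of cycles. For the latter, the period $3m$ already appears in Adamaszek's recursion \cite{A}. Our proofs are algebraic and do not use these topological results.

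We do not know whether Theorem \ref{th:five} is optimal.

\begin{ques}
Does Conjecture \ref{conj} hold for all minimal $A_\infty$-algebras of dimension at most $4$?
\end{ques}

The existence statements are proved in Sections \ref{sec:fact} and \ref{sec:examples}. Sections \ref{sec:cyclic} and \ref{sec:slope} lead to Theorem \ref{th:slope}, and both lower bounds are obtained in Section \ref{sec:lower}.

\section{Preliminaries on $A_\infty$-algebras, pairings and weights}

In this section and the next one the base field may have any characteristic. We follow the sign conventions of \cite{E}, and refer to \cite{LH} for bar constructions and minimal models. Algebras and bimodules are strictly unital unless called non-unital.

\subsection{The pairing}
A finite-dimensional $A_\infty$-bimodule $M$ over $(A_1,A_2)$ defines a pairing between $HH_\bullet(A_1)$ and $HH_\bullet(A_2^{op})$. We put $\psi_M(\xi_1,\xi_2)=\langle\xi_1,\Bc\xi_2\rangle$, where $\Bc$ is the Connes--Tsygan differential. This is invariant under quasi-isomorphisms and compatible with restriction of scalars. Since $\Bc$ factors through the boundary map, Conjecture \ref{conj} implies $\psi_B=0$ for the diagonal bimodule.

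\begin{prop}\label{prop:formula}\cite[Proposition 3.2, Corollary 3.3]{E}
The value of $\psi_M$ on $(a_1,\dots,a_r)\otimes(b_1,\dots,b_s)$ is the sum, over all cyclic permutations of the $a_i$ and of the $b_j$, of the supertraces of the operators
$$v\mapsto\pm\mu_{r,s}(a_1,\dots,a_r,v,b_s,\dots,b_1).$$
Up to a common sign, the signs are Koszul signs for the degrees $|a_i|+1$, $|b_j|+1$, $|v|$. In particular, $\psi_B(a,b)=\pm\tau(a,b)$.
\end{prop}

By the definition of the opposite algebra, $\tau(b,a)$ computed in $B^{op}$ equals $\pm\tau(a,b)$.

\subsection{Maurer--Cartan elements}\label{ssec:MC}
For a non-unital $A_\infty$-algebra $N$ we put $N^+=\mk\oplus N$ and $\Br N=\bigoplus_{r\geq0}N[1]^{\otimes r}$. The dual DG algebra of $\Br N$ is denoted by $N^!$.

Let $M$ be a finite-dimensional graded space, and put $T=(N^{op})^!$. A minimal right $N^+$-module structure on $M$ is a Maurer--Cartan element $\theta\in\End(M)\otimes T$ without constant term. The endomorphism DG algebra of this module is $\End(M)\otimes T$ with the differential $d+[\theta,-]$. An extension to an $(A,N^+)$-bimodule is an $A_\infty$-morphism from $A$ to this DG algebra.

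Similarly, an $(N_1^+,N_2^+)$-bimodule structure on a one-dimensional space is a Maurer--Cartan element $\omega\in N_1^!\,\widehat\otimes\,(N_2^{op})^!$. Up to sign, the coefficients of $\omega$ are the structure constants of the operations $\mu_{r,s}$.

\subsection{Weights and heights}
We call a DG or $A_\infty$-algebra \emph{weighted} if it has an additional grading by \emph{weights} $w\geq0$ with the following properties. The grading is preserved by all operations and has finite-dimensional components. The component of weight $0$ is $\mk$ (or zero, in the non-unital case), and the component of weight $1$ is spanned by one homogeneous element $x$.

An element of weight $w$ and degree $i$ is said to have \emph{height} $w|x|-i$. We use the same formula in complexes built from the algebra. Thus differentials lower the height by one, $\mu_r$ raises it by $r-2$, and a letter of height $j$ contributes $j+1$ to the height in the bar construction. We write $H_j$ for homology in height $j$.

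If $N$ is weighted, we identify $N^!$ with the completion of the direct sum of its weight components, and use the same notation for this direct sum. A weighted DG algebra is \emph{semi-free} if it is a tensor algebra $T(V)$ on a bigraded space. Such an algebra is cofibrant.

For $n\geq2$ and any $|x|$, the usual periodic resolution shows that $\Tor^{\mk[x]/x^n}(\mk,\mk)$ has a basis with
\begin{equation}\label{eq:Tor}
(\text{weight},\text{height})=(ni+e,\ 2i+e),\qquad i\geq0,\quad e\in\{0,1\}.
\end{equation}

Now let $|x|$ be even. Let $Q_n$ be freely generated by $x_j$ ($j\geq0$) of weight $nj+1$ and height $2j$, and by $h_j$ ($j\geq1$) of weight $nj$ and height $2j-1$. Here $x_0=x$. In terms of the series $x(t)=\sum x_jt^j$ and $h(t)=\sum h_jt^j$, the differential is
\begin{equation}\label{eq:Qn}
dx(t)=x(t)h(t)-h(t)x(t),\qquad dh(t)=t\,x(t)^n-h(t)^2.
\end{equation}
One checks directly that $d^2=0$. The following fact is well known.

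\begin{lemma}\label{lem:Qn}
The map $Q_n\to\mk[x]/x^n$ which kills all generators except $x$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Write $Q_n=T(V)$ and resolve the right module $\mk$ by $\Cone(V\otimes Q_n\to Q_n)$. After tensoring with $\mk[x]/x^n$, the differential becomes, up to sign,
$$x_0\mapsto1\otimes x,\qquad h_j\mapsto x_{j-1}\otimes x^{n-1},\qquad x_j\mapsto h_j\otimes x\quad(j\geq1).$$
This is the periodic resolution of $\mk$. Hence $\mk\otimes^{\mathbf L}_{Q_n}-$ kills the cone of our map. Looking at the lowest weight in which the cone could have homology, we see that it is acyclic.
\end{proof}

\section{Factorization through truncated polynomial algebras}\label{sec:fact}

Let $C_m=\mk\langle x,\gamma\rangle$ be the weighted DG algebra with $dx=0$ and $d\gamma=x^m$. The height of a monomial is the number of letters $\gamma$. In this section $|x|$ is even.

Let $F^eC_m$ be spanned by the monomials $x^{i_0}\gamma x^{i_1}\cdots\gamma x^{i_j}$ with
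$$j+\lfloor i_0/m\rfloor+\dots+\lfloor i_j/m\rfloor\geq e.$$
This is a multiplicative filtration by subcomplexes, finite in each weight. Put $S=\mk[x]/x^m$ and let $y$ be the class of $x^m$ in $\gr^1$. Then $\gr C_m$ is obtained from the commutative algebra $S[y]$ by freely adjoining $\gamma$, with $d\gamma=y$. In other words,
\begin{equation}\label{eq:gr}
\gr^eC_m=D^{\otimes_Se},\qquad D=(S\gamma S\to Sy).
\end{equation}

\begin{lemma}\label{lem:filtration}
The complex $D^{\otimes_Se}$ has homology only in height $e$. Consequently, a cycle of height less than $e$ in $F^eC_m$ is a boundary in $F^eC_m$.
\end{lemma}

\begin{proof}
The differential of $D$ is the multiplication $S\otimes S\to S$. It is surjective, and its source, target and kernel are projective over $S$ on either side. This gives the first assertion, and the second one follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3m}, part 1)]
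The class $a$ is the image of $x$ under a DG morphism $C_m\to A$. By Lemma \ref{lem:Qn}, it suffices to construct a weight-preserving DG morphism
\begin{equation}\label{eq:QC}
Q_{3m}\to C_m,\qquad x\mapsto x.
\end{equation}
We choose the images of $h_1,x_1,h_2,x_2,\dots$ in this order, and denote them by the same letters. We will arrange that $h_j,x_j\in F^{2j+1}C_m$ for $j\geq1$. At each step \eqref{eq:Qn} prescribes the differential of the new element, and this is a cycle of height at most $2j-1$. By Lemma \ref{lem:filtration}, we only need to check that this cycle lies in $F^{2j+1}$.

For $dx_j=\sum_{i<j}[x_i,h_{j-i}]$ this is clear. The expression for $dh_j$ contains the products $h_ih_{j-i}\in F^{2j+2}$. Each of its other terms has $l$ factors $x_i$ with $i\geq1$, whose indices add up to $j-1$, and $3m-l$ factors $x$. The former contribute $2(j-1)+l$ to the filtration. The latter form $l+1$ possibly empty runs, which contribute at least
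$$\frac{3m-l-(l+1)(m-1)}m>2-l.$$
So the total is at least $2j+1$, as required.
\end{proof}

\section{Counterexamples of dimensions five and seven}\label{sec:examples}

We first explain how to save two dimensions in the gluing construction of \cite{E}.

\begin{lemma}\label{lem:gluing}
Let $N_1,N_2$ be finite-dimensional minimal non-unital $A_\infty$-algebras. Let $M=\mk z$ be an $(N_1^+,N_2^+)$-bimodule for which $\mu_{r,0}$ and $\mu_{0,s}$ vanish on arguments from $N_1$ and $N_2$. Then there are a minimal $A_\infty$-algebra $B$ with underlying graded space $\mk\oplus N_1\oplus N_2$ and morphisms $N_i^+\to B$, under which $\psi_B$ restricts to $\pm\psi_M$.
\end{lemma}

\begin{proof}
Shift $M$ so that $|z|=1$, and let $G=N_1^+\oplus N_2^+\oplus M$ be the glued algebra. Operations in $G$ with two arguments equal to $z$ vanish, so $z$ is a Maurer--Cartan element. Let $G^z$ be the twisted algebra, whose operations are the sums over all insertions of $z$ into the operations of $G$. It is the endomorphism algebra of the cone of $z$.

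The differential of $G^z$ vanishes on $N_1,N_2,M$, and sends the units of $N_1^+$ and $N_2^+$ to opposite non-zero multiples of $z$. Thus the minimal model $B$ of $G^z$ has the required underlying space. By the assumption on $\mu_{r,0}$ and $\mu_{0,s}$, both $\mk\cdot1\oplus N_1$ and $\mk\cdot1\oplus N_2$ are subalgebras of $G^z$. As a bimodule over them, $G^z$ contains $M$. The quotient is $N_1^+\times N_2^+$, on which $\mu_{r,s}=0$ for $r,s\geq1$. It remains to apply Proposition \ref{prop:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:five}]
Consider the DG algebras
\begin{align*}
C_4&=\mk\langle\alpha,\eta\rangle,& d\eta&=\alpha^4,& |\alpha|&=3,& |\eta|&=11;\\
C_5&=\mk\langle\beta,\gamma\rangle,& d\gamma&=\beta^5,& |\beta|&=-2,& |\gamma|&=-11.
\end{align*}
We have $C_4=N_1^!$, where $N_1$ has a basis $a,a'$ in degrees $-2,-10$, and the only operation is $\mu_4(a,a,a,a)=\pm a'$. Likewise $C_5=(N_2^{op})^!$, where $N_2$ has a basis $b,b'$ in degrees $3,12$, and the only operation is $\mu_5(b,b,b,b,b)=\pm b'$.

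In $C_4$ we have
$$d(\alpha\eta\alpha)=-\alpha^6,\qquad d(\eta^2\alpha+\eta\alpha\eta+\alpha\eta^2)=\alpha^4\eta\alpha+\alpha\eta\alpha^4.$$
Therefore
$$\alpha^3\otimes\beta^4+\alpha\eta\alpha\otimes\beta^8-(\eta^2\alpha+\eta\alpha\eta+\alpha\eta^2)\otimes\beta^{12}$$
is a Maurer--Cartan element of $C_4\otimes\mk[\beta]/\beta^{15}$. The surjection $Q_{15}\to\mk[\beta]/\beta^{15}$ has acyclic kernel, so this element lifts, one weight at a time, to $C_4\,\widehat\otimes\,Q_{15}$. Applying \eqref{eq:QC} with $m=5$, we get a Maurer--Cartan element
$$\omega=\sum_{w\geq1}\omega_w\in C_4\,\widehat\otimes\,C_5,\qquad\omega_1=\alpha^3\otimes\beta^4,$$
where $\omega_w$ has weights $(3w,4w)$. It defines a bimodule $M=\mk z$ as in Lemma \ref{lem:gluing}, with $\mu_{3,4}(a,a,a,z,b,b,b,b)=\pm z$.

The chains $\xi_1=(a,a,a)$ and $\xi_2=(b,b,b,b)$ are Hochschild cycles, since they are shorter than the non-zero operations. Their cyclic permutations produce no signs: a $3$-cycle is an even permutation, and $|b|+1$ is even. So $\psi_M(\xi_1,\xi_2)=\pm12$ by Proposition \ref{prop:formula}. The algebra $B$ given by Lemma \ref{lem:gluing} has dimension $5$ and $\psi_B\neq0$. By \cite[Proposition 6.1]{E}, it has no categorical resolution.
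\end{proof}

\begin{proof}[Proof of Theorem \ref{th:seven}, existence]
Suppose that $1/m+1/n\leq1/2$. Take $N_1^+=\mk[x]/x^m$ with $|x|=0$, and $N_2^+=\mk[y]/y^n$ with $|y|=1$. Let $\alpha$ and $\beta$ be dual to $x$ and $y$.

By \eqref{eq:Tor}, the cohomology of $N_1^!\otimes(N_2^{op})^!$ in weights $(w,w)$ lies in degrees strictly less than
$$\Bigl(\frac{2w}m+1\Bigr)+\Bigl(\frac{2w}n+1-w\Bigr)\leq2.$$
Starting with $\omega_1=\alpha\otimes\beta$, we can therefore solve the equations $d\omega_w=-\sum_{0<i<w}\omega_i\omega_{w-i}$ successively, with $\omega_w$ of weights $(w,w)$. The resulting bimodule has $\psi_M(x,y)=\pm1$. Lemma \ref{lem:gluing} gives the required algebra.
\end{proof}

\section{Cyclic words in characteristic $p$}\label{sec:cyclic}

We will use the $X$-complex of \cite{CQ}. For a DG algebra $E$, let $\delta:E\to\Omega^1E$ be the universal derivation, taken to be of degree $-1$ and to anticommute with $d$. Put $\Omega^1E_\natural=\Omega^1E/[E,\Omega^1E]$. Then
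$$X(E)=E\oplus\Omega^1E_\natural$$
is a mixed complex, functorial in $E$, with differentials $\partial=d+\bh$ and $\Bc$. Here
$$\bh(f\delta g)=(-1)^{|f|}[f,g],\qquad\Bc f=\delta f,$$
and $\bh$ and $\Bc$ vanish on the other summands. For a mixed complex $Y$ we denote by $HC_\bullet(Y)$ the homology of $Y((u))/uY[[u]]$ with respect to $\partial+u\Bc$.

The following twisted trace is a truncation of a standard map of Hochschild complexes (compare \cite{Se}).

\begin{lemma}\label{lem:trace}
Let $T$ be a DG algebra, $M$ a finite-dimensional graded space, and $\theta$ a Maurer--Cartan element of $E=\End(M)\otimes T$. Denote by $E_\theta$ the algebra $E$ with the differential $d_\theta=d+[\theta,-]$. Then there is a morphism of mixed complexes $X(E_\theta)\to X(T)$ whose component $E\to T$ is the supertrace.
\end{lemma}

\begin{proof}
We have $\bh(f\delta\theta)=-[\theta,f]$. Using $d\theta=-\theta^2$ and $\delta[\theta,g]=[\delta\theta,g]-[\theta,\delta g]$, we find in $\Omega^1E_\natural$ that
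$$d(f\delta\theta)=(d_\theta f)\delta\theta,\qquad d_\theta(f\delta g)=d(f\delta g)+\bh(f\delta g)\delta\theta.$$
These three identities say that the map which sends $f\in E$ to $f-f\delta\theta$, and is the identity on $\Omega^1E_\natural$, is a morphism of mixed complexes $X(E_\theta)\to X(E)$. We compose it with the usual supertrace $X(E)\to X(T)$.
\end{proof}

Now let $\F$ be a field of characteristic $p>0$, and $T=T(V)$ a semi-free weighted DG algebra over $\F$ with $|x|$ even. Let $X=X(T)_p$ be the component of weight $p$. Fix a homogeneous basis of $V$ containing $x$. Then $T$ has a basis of words, and $\Omega^1T_\natural\cong T\otimes\delta V$ has a basis of cyclic words with one marked letter. The operators $\bh$ and $\Bc$ preserve the underlying cyclic word.

Since $p$ is prime, the only word of weight $p$ which is a proper power is $x^p$. The elements $x^p$ and $x^{p-1}\delta x$ span a mixed subcomplex $X^0\subset X$ on which $\partial=\Bc=0$.

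Any other cyclic word $\nu$, of length $l$, contributes a summand $X_\nu=\F^l\oplus\F^l$. On it $\bh$ has rank $l-1$ and $\Bc\neq0$, so $X_\nu$ is acyclic for $\bh+\Bc$. It follows that
\begin{equation}\label{eq:W}
HC_\bullet(X/X^0)=H_\bullet(\cW),\qquad\cW=(T/[T,T])_p\,/\,\F x^p.
\end{equation}

For $r\geq0$ let $c_r\in HC_{2r}(X)$ be the class of $x^pu^{-r}$. We have an exact sequence
\begin{equation}\label{eq:les}
H_{2r+1}(\cW)\to HC_{2r}(X^0)=\F\cdot x^pu^{-r}\to HC_{2r}(X).
\end{equation}
As $\cW$ is finite-dimensional, $c_r\neq0$ for large $r$.

\begin{defi}
The index $\iota(T)$ is the least number $2r$ such that $c_r\neq0$.
\end{defi}

The second part of the next lemma plays the role of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:BU}
1) The complex $(X(T)_p,\partial)$ has non-zero homology in height $\iota(T)$.

2) Let $P$ be another such algebra, whose generator $x'$ of weight $1$ has degree $|x|$. Suppose that $\varphi:X(P)_p\to X(T)_p$ is a morphism of mixed complexes, and the coefficient $\lambda$ of $x^p$ in $\varphi(x'^p)$ is non-zero. Then $\iota(P)\leq\iota(T)$.
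\end{lemma}

\begin{proof}
1) The first non-zero class $c_r$ is killed by $u$. By the Connes exact sequence it comes from $H_{2r}(X,\partial)$.

2) Let $Y\subset X(T)_p$ be the sum of the $X_\nu$ over the cyclic words $\nu\neq x^p$ of height at most $0$. It is a mixed subcomplex. Filtering by the height of $\nu$, we see that $Y$ is acyclic for $\partial+\Bc$. The element $z=\varphi(x'^p)-\lambda x^p$ has height $0$, lies in $Y$, and is killed by $\partial$ and $\Bc$. Thus $z=(\partial+\Bc)\sum y_i$ with $y_i$ of height $2i+1$, and
$$zu^{-r}=(\partial+u\Bc)\sum y_iu^{i-r}.$$
So $\varphi(c_r)=\lambda c_r$ for all $r$, which gives the inequality.
\end{proof}

\section{A degeneration theorem for elements of large slope}\label{sec:slope}

We say that a complex with weights and heights \emph{has slope at least $g$} if, for some constant $c$, its homology in each weight $w$ lies in heights $\geq gw-c$.

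\begin{defi}
A homogeneous element $a$ of a minimal (possibly non-unital) $A_\infty$-algebra $B$ has slope at least $g$ if there are a weighted non-unital $A_\infty$-algebra $L$ and an $A_\infty$-morphism $L\to B$ sending $x$ to $a$, such that both $L$ and $\Br L$ have slope at least $g$.
\end{defi}

\begin{theo}\label{th:slope}
Let $B$ be a finite-dimensional minimal $A_\infty$-algebra over $\mk$. Let $a,b\in B$ satisfy $|a|+|b|=1$ and have slopes at least $g_1$ and $g_2$ respectively. If $g_1+g_2>1$, then $\tau(a,b)=0$.
\end{theo}

By \eqref{eq:Tor}, in the $7$-dimensional example above we can take $g_1=g_2=1/2$. So the inequality has to be strict.

The algebra $B$ has infinitely many structure constants, and may have no reduction modulo any prime. We will instead reduce finitely generated DG algebras which map to $B$. The following lemma controls their slopes uniformly in the prime.

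\begin{lemma}\label{lem:skeleton}
Let $Q=T(V)$ be a semi-free weighted DG algebra over $\mk$. Suppose that $V$ and $H_\bullet(Q)$ lie in heights $\geq gw-c$, where $c\geq0$. Given $\veps>0$, choose an integer $W\geq(2c+1)/\veps$ and put $P=T(V_{\leq W})$. Then $P$ is defined over a finitely generated subring $R\subset\mk$ with the following property: for every homomorphism from $R$ to a field $\F$, the homology of $P_\F$ lies in heights $\geq(g-\veps)w-c$.

If moreover $|x|$ is even and $\F$ has characteristic $p>0$, then $\iota(P_\F)\geq(g-\veps)p-c'$, with $c'$ independent of $\F$.
\end{lemma}

\begin{proof}
The ideal $I=P_{>W}$ has the form $U\otimes P$ as a graded right module. Here $U$ is spanned by the finitely many words of weight $>W$ all of whose proper initial segments have weight $\leq W$. We regard $U=I\otimes_P\mk$ as a complex. Filtering $I$ by the weight of the factor $U$, we get the tensor product of complexes $U\otimes P$ as the associated graded. In particular, $U=I\otimes^{\mathbf L}_P\mk$.

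Hence in positive weights $U[1]$ is quasi-isomorphic to
$$(P/I)\otimes_P^{\mathbf L}\mk=\Cone\bigl((P/I)\otimes V_{\leq W}\to P/I\bigr).$$
Since $P/I=Q/Q_{>W}$, the homology of $U$ lies in heights $\geq gw-2c-1$. This is at least $(g-\veps)w$, because $U$ lives in weights $w>W$.

Choose $R$ to contain the structure constants of $P$. Invert suitable minors, so that the ranks of the differentials of the finite-dimensional complexes $U$ and $P/I$ are the same over every $\F$. The first assertion then holds in weights $\leq W$. In a weight $w>W$, the homology of $P_\F$ is a subquotient of
$$\bigoplus_{w'>W}H_\bullet(U_\F)_{w'}\otimes H_\bullet(P_\F)_{w-w'},$$
and we conclude by induction on $w$.

Finally, $X(P_\F)$ is a finite extension of shifts of $P_\F$, indexed by a basis of $\mk\oplus V_{\leq W}$. So the second assertion follows from Lemma \ref{lem:BU} 1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slope}]
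Passing to $B^{op}$ if necessary, we assume that $|a|$ is even. Suppose that $\tau(a,b)\neq0$, and choose $\veps>0$ with $g_1+g_2>1+2\veps$.

Let $L_1,L_2$ be the weighted algebras given by the definition of slope. The minimal semi-free model of $L_i^+$ is generated by the reduced homology of $\Br L_i$, shifted by one. So Lemma \ref{lem:skeleton} applies to it. We obtain finitely generated DG algebras $P_1,P_2$, with a common $W$, and $A_\infty$-morphisms $P_i\to B$ which send the generators of weight $1$ to $a$ and $b$. We write $x$ for this generator of $P_1$.

\emph{Step 1: a finite amount of data.} Let $\bar P_2$ be the augmentation ideal of $P_2$, and put $T=(\bar P_2^{op})^!$. This is a semi-free weighted DG algebra. Its generator $\beta$ of weight $1$ has degree $1-|b|=|a|$.

As $B$ is a $(P_1,P_2)$-bimodule, Subsection \ref{ssec:MC} gives a Maurer--Cartan element $\bar\theta$ of the finite-dimensional algebra $\bar E=\End(B)\otimes T/T_{>W}$ and an $A_\infty$-morphism $P_1\to\bar E_{\bar\theta}$. The latter is a DG morphism out of the cobar-bar resolution of $P_1$. This resolution has a weight-preserving section, because $P_1$ is semi-free. We get a DG morphism $\bar\sigma:P_1\to\bar E_{\bar\theta}$. The coefficient of $\beta$ in $\bar\sigma(x)$ is $\pm\mu_3(a,-,b)$, and its supertrace is $\pm\tau(a,b)$.

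Fix a homogeneous basis of $B$. Choose a finitely generated ring $R\subset\mk$ which works in Lemma \ref{lem:skeleton} for both $P_i$, and which contains $\tau(a,b)^{-1}$ and the coefficients of $\bar\theta$ and $\bar\sigma$. For every sufficiently large prime $p>W$, the ring $R$ maps to a field $\F$ of characteristic $p$. From now on we work over $\F$. All constants are independent of $p$.

\emph{Step 2: the index of $T$.} The homology of $T$ is dual to $\Tor^{P_2}(\F,\F)$. It therefore lies in weights $\leq W$ and in a bounded range of heights.

An element of $\bar P_2$ of weight $w$ and height $j$ corresponds to a generator of $T$ of height $w-1-j$. By Lemma \ref{lem:skeleton}, the complex of generators of $T$ of weight $w$ thus has homology in heights $\leq(1-g_2+\veps)w+c$. Filtering $\Omega^1T_\natural$ by the weight of the marked generator, we see that $X(T)_p$ has homology only in heights $\leq(1-g_2+\veps)p+c''$. By Lemma \ref{lem:BU} 1),
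$$\iota(T)\leq(1-g_2+\veps)p+c''.$$

\emph{Step 3: comparison.} Since $T$ is acyclic in weights $>W$, the element $\bar\theta$ lifts, one weight at a time, to a Maurer--Cartan element $\theta$ of $E=\End(B)\otimes T/T_{>p}$. The surjection $E_\theta\to\bar E_{\bar\theta}$ has acyclic kernel, as one sees from the weight filtration. Hence $\bar\sigma$ lifts to $\sigma:P_1\to E_\theta$. Lemma \ref{lem:trace} gives a morphism of mixed complexes
$$\varphi:X(P_1)_p\to X(E_\theta)\to X(T/T_{>p})_p=X(T)_p.$$

To find the coefficient of $\beta^p$ in $\varphi(x^p)$, set all generators of $T$ other than $\beta$ equal to zero. Then $\sigma(x)$ becomes a parity-preserving matrix $f$ over the commutative ring $\F[\beta]/\beta^{p+1}$. In characteristic $p$ we have $\str(f^p)=\str(f)^p$, so the coefficient is $\pm\tau(a,b)^p\neq0$. Lemmas \ref{lem:skeleton} and \ref{lem:BU} 2) now give
$$(g_1-\veps)p-c'\leq\iota(P_1)\leq\iota(T)\leq(1-g_2+\veps)p+c''.$$
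For large $p$ this contradicts the choice of $\veps$.
\end{proof}

\section{The lower bounds}\label{sec:lower}

\subsection{Algebras of small dimension}
Define an increasing sequence by
$$\rho_2=1,\qquad\rho_{d+1}=\max\Bigl(\frac{d+1}2,\ \frac43\rho_d\Bigr).$$
Thus $\rho_3=3/2$, $\rho_4=2$ and $\rho_5=8/3$.

We call a strict surjection $N'\to N$ of minimal non-unital $A_\infty$-algebras a \emph{small extension} if its kernel is a line $\mk z$, and every operation with an argument $z$ vanishes.

\begin{prop}\label{prop:small}
Let $N_d\to N_{d-1}\to\dots\to N_2$ be a chain of small extensions, where $N_2$ is one-dimensional with zero operations. Let $a\in N_d$ be a homogeneous element with non-zero image in $N_2$. Then $a$ has slope at least $1/\rho_d$.
\end{prop}

\begin{proof}
By induction on $d$ we construct a minimal weighted non-unital algebra $L$, concentrated in heights $\geq0$, and a morphism $f:L\to N_d$ sending $x$ to $a$. Writing $L_{(j)}$ for the part of height $j$, we require that
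\begin{enumerate}
\item[(i)] $S=\mk\oplus L_{(0)}$ is $\mk[x]/x^m$ for some $2\leq m\leq d$;
\item[(ii)] $L_{(1)}$ has weights $\leq d$;
\item[(iii)] $L_{(j)}$ has weights $\leq\rho_d(j+1)$ for $j\geq2$.
\end{enumerate}
For $d=2$ we take $L=\mk x$.

Let us first estimate the homology of $\Br L$ for such an $L$. Put $J=\bigoplus_{j>0}L_{(j)}$. To a tensor in $\Br L$ assign the following triple: the sum of the heights of its letters, minus the number of its letters from $J$, and the total weight of the letters from $J$. Multiplication of two adjacent letters from $L_{(0)}$ preserves this triple. All other terms of the differential increase it lexicographically. Hence $H_\bullet(\Br L)$ is a subquotient of
\begin{equation}\label{eq:E1}
\bigoplus_{l\geq0}\Theta\otimes(J[1]\otimes\Theta)^{\otimes l},\qquad\Theta=\Tor^S(\mk,\mk).
\end{equation}
By \eqref{eq:Tor}, (i)--(iii) and the inequality $\rho_d\geq d/2$, an element of height $i$ in \eqref{eq:E1} has weight $\leq\rho_di$. So $L$ and $\Br L$ have slope at least $1/\rho_d$, and it only remains to carry out the induction.

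The same estimate applies to the quotient complex $\Br L/J[1]$, with the summand $\mk\otimes J[1]\otimes\mk$ omitted from \eqref{eq:E1}. Therefore a homology class of this quotient has
\begin{equation}\label{eq:low}
\begin{cases}
\text{weight }1&\text{if its height is }1,\\
\text{weight }m&\text{if its height is }2,\\
\text{weight}\leq d+1&\text{if its height is }3,\\
\text{weight}\leq\rho_di&\text{if its height is }i\geq4.
\end{cases}
\end{equation}

Now write $N_{d+1}=N_d\oplus\mk z$, with $a$ in the first summand. The $z$-components of the operations form a cocycle on $\Br N_d$. Its pullback along $f$ is a formal sum $\sum_w\kappa_w$, where $\kappa_w$ is a cocycle on $\Br L$ supported in weight $w$ and in a single height $i_w$. By minimality of $N_{d+1}$ we have $\kappa_1=0$.

For each $w$ such that $\kappa_w$ is not a coboundary, adjoin to $L$ an element $z_w$ of weight $w$ and degree $|z|$. Its height is $i_w-2$, which is non-negative by \eqref{eq:E1}. Add $\sum\kappa_wz_w$ to the operations, and let every operation with an argument $z_w$ vanish. We get a weighted algebra $L'$. The morphism $f$ lifts to $L'\to N_{d+1}$: we send each $z_w$ to $z$, and use primitives of the remaining $\kappa_w$ as the $z$-component on $\Br L$.

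If $\kappa_w$ does not vanish on $J[1]$, then $z_w$ is a boundary in $L'$, and it only removes a class of positive height. Otherwise $z_w$ is a new class, and $\kappa_w$ is a non-trivial cocycle on $\Br L/J[1]$, so that \eqref{eq:low} applies. There are three cases.
\begin{itemize}
\item If $z_w$ has height $0$, then $w=m$ and $\kappa_w$ is non-zero on $\Tor_2^S(\mk,\mk)$. So $S$ is replaced by $\mk[x]/x^{m+1}$.
\item If $z_w$ has height $1$, then $w\leq d+1$.
\item If $z_w$ has height $j\geq2$, then $w\leq\rho_d(j+2)\leq\frac43\rho_d(j+1)$.
\end{itemize}
Thus the minimal model of $L'$ satisfies (i)--(iii) for $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:seven}, necessity]
Suppose that $\tau(a,b)\neq0$. We may assume that $\mk$ is algebraically closed and, passing to $B^{op}$ if necessary, that $|a|\leq0<|b|$.

If $|a|=0$, we may also assume that $a$ is nilpotent. Indeed, $a$ is the sum of a nilpotent element and a linear combination of idempotents of $B^0$. The element $b$ defines a differential $\pm\beta\mu_2(-,b)$ on $B\otimes\mk[\beta]/\beta^2$. An idempotent $e$ acts on this perfect complex by the homotopy idempotent $\mu_2(e,-)\pm\beta\mu_3(e,-,b)$. Its supertrace is the Euler characteristic of a direct summand, hence an integer. So $\tau(e,b)=0$.

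Consider the non-unital subalgebras
$$N_b=\mk b\oplus B^{>|b|},\qquad N_a=\begin{cases}\mk a\oplus B^{<|a|}&\text{if }|a|<0,\\ a\,\mk[a]\oplus B^{<0}&\text{if }|a|=0.\end{cases}$$
Their dimensions are at most $n-1$ and $m-1$ respectively; in particular $m,n\geq2$. Both admit chains of small extensions as in Proposition \ref{prop:small}. For $N_b$ we repeatedly divide by an element of highest degree. For $N_a$ we repeatedly divide by an element of lowest degree which is killed by left and right multiplication by $a$. Such an element exists because these two operators are nilpotent and commute up to sign. In both cases all other operations with the chosen element as an argument vanish for degree reasons.

Thus $a$ and $b$ have slopes at least $1/\rho_m$ and $1/\rho_n$, and Theorem \ref{th:slope} gives
$$\frac1{\rho_m}+\frac1{\rho_n}\leq1.$$
Since $\rho_2=1$, this excludes $\min(m,n)=2$. Since $\frac23+\frac38>1$, it also excludes the pairs with $\min(m,n)=3$ and $\max(m,n)\leq5$. All remaining pairs satisfy $1/m+1/n\leq1/2$. Finally, this inequality implies $m+n\geq8$, with equality for $m=n=4$.
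\end{proof}

\subsection{The exponent $3m$}
Here we need a direct estimate of the index.

\begin{lemma}\label{lem:indexC}
Let $m\geq2$ and $|x|=0$. Over a field of characteristic $p\geq3m$ we have $\iota(C_m)\leq\frac{2p}{3m}+2$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:cyclic} for $T=C_m$. It suffices to show that if $r\geq2$ and $c_r=0$, then $p\geq3mr$.

Assign to a cyclic word $\gamma x^{i_1}\cdots\gamma x^{i_j}$ the filtration degree $j+\sum\lfloor i_s/m\rfloor$. This gives a decreasing filtration $F^e$ of $X/X^0$ by mixed subcomplexes, and a filtration of $\cW$. As in \eqref{eq:W}, we have $HC_\bullet(F^e(X/X^0))=H_\bullet(F^e\cW)$.

By \eqref{eq:les}, some $\xi\in H_{2r+1}(\cW)$ maps to $x^pu^{-r}$. Every cyclic word of height $2r+1$ lies in $F^{2r+1}$, so $\xi$ comes from $H_{2r+1}(F^{2r+1}\cW)$. Then $u\xi$ comes from $H_{2r-1}(F^{2r+1}\cW)$, and it maps to $x^pu^{1-r}\neq0$ in $HC_{2r-2}(X^0)$. Hence
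$$H_{2r-1}(\gr^e\cW)\neq0\quad\text{for some }e\geq2r+1.$$

By \eqref{eq:gr}, in positive heights $\gr^e\cW$ is the part of weight $p$ in the coinvariants of $\Z/e$ on the complex
$$K=D^{\otimes_Se}\otimes_{S\otimes S}S,\qquad S=\F[x]/x^m.$$
Taking coinvariants is exact, since $e\leq p/m<p$. So $H_{2r-1}(K)$ is non-zero in weight $p$.

The component of $D^{\otimes_Se}$ of height $0$ is $Sy^e$, and its components of heights $1,\dots,e$ are free bimodules. By Lemma \ref{lem:filtration}, they form the beginning of a free resolution of $Sy^e$. As $2\leq2r-1<e$, we conclude that $H_{2r-1}(K)$ is $HH_{2r-2}(S)$ with weights shifted by $em$. The periodic bimodule resolution of $S$ shows that $HH_{2r-2}(S)$ has weights $\geq(r-1)m$. Therefore $p\geq em+(r-1)m\geq3mr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3m}, part 2)]
Take $A=C_m$ with $|x|=0$, and let $a$ be the class of $x$. Suppose that $a$ comes from a morphism $\mk[x]/x^n\to C_m$; then $n\geq m\geq2$. By Lemma \ref{lem:Qn}, this morphism is represented by a DG morphism $Q_n\to C_m$, which sends $x$ to $x+x^mq(x)$ for some polynomial $q$.

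Fix $\veps>0$ and apply Lemma \ref{lem:skeleton} to $Q_n$, with $g=2/n$. The restriction $P\to C_m$ is defined over a finitely generated ring, so we can reduce it to a field $\F$ of any sufficiently large characteristic $p$. Consider the composition
$$X(P_\F)_p\to X(C_{m,\F})\to X(C_{m,\F})_p.$$
It sends $x^p$ to $x^p$, because $m\geq2$. By Lemmas \ref{lem:skeleton}, \ref{lem:BU} and \ref{lem:indexC},
$$\Bigl(\frac2n-\veps\Bigr)p-c'\leq\iota(P_\F)\leq\iota(C_{m,\F})\leq\frac{2p}{3m}+2.$$
Letting $p\to\infty$ and then $\veps\to0$, we obtain $n\geq3m$.
\end{proof}

\end{document}
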